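\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\hX}{\widehat{X}}

\begin{document}

\title{On the uniform propagation of chaos of Ensemble Kalman-Bucy filters: a direct coupling proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ensemble Kalman-Bucy filter replaces the solution of the Riccati equation by the sample covariance of $N$ interacting particles. For a stable and fully observed linear signal, Del Moral and Tugaut proved that this sample covariance and each particle stay within $c/\sqrt{N}$ of their mean-field limits, in every $\LL_n$-norm and uniformly in time. Their proof goes through a matrix-valued Riccati diffusion and a priori bounds on its moments.

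We give a short proof that uses neither. It rests on one identity: in the sample variance of the differences between the particles and their independent copies, the It\^o correction cancels exactly against part of the drift. The proof also shows that $N\geq 256\,n$ particles suffice, whatever the dimension.
\end{abstract}

\section{Introduction}

\subsection{The Ensemble Kalman filter}

The Ensemble Kalman filter ({\em EnKF}) goes back to G. Evensen~\cite{evensen} and is now a standard tool of data assimilation. Its convergence for large ensembles was established, in discrete time and over a fixed horizon, by F. Le Gland, V. Monbet and V. D. Tran~\cite{legland} and by J. Mandel, L. Cobb and J. D. Beezley~\cite{mandel}.

The first error bounds that do not deteriorate with the horizon are due to P. Del Moral and J. Tugaut~\cite[Theorem 3.6]{dt}, for the continuous time filter. Their proof has four stages.
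\begin{enumerate}
\item The sample covariance is shown to solve a matrix Riccati diffusion, whose angle brackets are computed entry by entry (Theorem 3.1).
\item The moments of its trace are bounded by comparison with scalar Riccati equations (first part of Lemma 7.1, and Proposition 7.2).
\item These bounds are inserted in a second diffusion equation, for the Frobenius norm of the covariance error (Theorem 8.1).
\item Each particle is compared with an independent copy of the mean-field process (Section 8.2).
\end{enumerate}
The Riccati diffusion is also the basis of the later work of A. N. Bishop, P. Del Moral and their coauthors~\cite{bdn,bdkr,bd}, which reaches unstable signals and is surveyed in~\cite{survey}. Time-uniform results in discrete time have recently appeared in~\cite{dnr,csw}.

The aim of this article is to show that the first three stages can be dispensed with. We write one stochastic equation, the coupling equation of the fourth stage, and use it twice: once for the centred ensemble and once for a single particle. The apparent obstacle is that the noise in this equation is proportional to the covariance error, so that It\^o's formula produces the square of that error with the wrong sign. For the centred ensemble, however, the drift contains the same square with the opposite sign. What is left is a dissipation plus a term proportional to the sampling error of {\em independent Gaussian} vectors. No prior estimate on the interacting particles is needed.

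Several ingredients come from earlier work. The synchronous coupling is the classical one, see A. S. Sznitman~\cite{sznitman}. The coupling equation and the last step of our proof are those of~\cite[Section 8.2]{dt}, and Lemma~\ref{lem-lyap} is a standard Lyapunov estimate, close to the second part of~\cite[Lemma 7.1]{dt}. The sample covariance of the independent copies already serves as an intermediate quantity in~\cite{legland,mandel}. The work closest in method is that of Z. Ding and Q. Li~\cite{dingli} on ensemble Kalman inversion. They also estimate centred differences between coupled particles, on a bounded time interval, using a priori moment bounds and a bootstrap on the rate. U. Vaes~\cite{vaes} replaces such a bootstrap by stopping times for the ensemble Langevin sampler. Compensations between drift and It\^o terms are also familiar from couplings for the Landau equation~\cite{fg}. Our contribution is the identity of Theorem~\ref{th-id}, and the observation that it yields the time-uniform estimates of all orders directly.

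\subsection{Organization of the article}

Section~\ref{sec-models} describes the filters and Section~\ref{sec-main} states the results. Section~\ref{sec-moments} contains two standard moment estimates. The argument itself is in Section~\ref{sec-proof}. Section~\ref{sec-concl} concludes, and the appendix checks that the particle system does not explode.

\subsection{Some basic notation and preliminary results}

For vectors or matrices of the same size we set $\langle x,y\rangle=\tr(x'y)$ and $|x|=\langle x,x\rangle^{1/2}$. Thus $|\cdot|$ is the Euclidean norm for vectors and the Frobenius norm for matrices. For a random vector or matrix we write $\Vert x\Vert_n=\EE(|x|^n)^{1/n}$. The logarithmic norm $\mu(A)$ of a square matrix $A$ is the largest eigenvalue of $(A+A')/2$. For positive semi-definite matrices $Q,Q_1,Q_2$ we have
\begin{equation}\label{psd}
\langle A,Q\rangle\leq \mu(A)\tr(Q),\qquad |Q|\leq\tr(Q),\qquad \langle Q_1,Q_2\rangle\geq 0 .
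\end{equation}

Besides basic stochastic calculus, we only use the Marcinkiewicz-Zygmund inequality. If $\Theta_1,\ldots,\Theta_N$ are centred i.i.d.\ variables with values in a Euclidean space, and $n\geq 2$, then
\begin{equation}\label{mz}
\Vert \Theta_1+\cdots+\Theta_N\Vert_n\leq (n-1)\sqrt{N}\,\Vert\Theta_1\Vert_n .
\end{equation}
This is a special case of the square function inequality for Hilbert-valued martingales~\cite{burkholder}.

\section{Description of the models}\label{sec-models}

\subsection{The Kalman-Bucy filter}

The signal $X_t\in\RR^{r_1}$ and the observation $Y_t\in\RR^{r_2}$ solve
$$
dX_t=(AX_t+a)\,dt+R_1^{1/2}dW^0_t,\qquad dY_t=(CX_t+c)\,dt+R_2^{1/2}dV^0_t,\qquad Y_0=0 .
$$
Here $(W^0,V^0)$ is a standard Brownian motion and $R_1,R_2$ are positive definite. The initial state $X_0$ is Gaussian, independent of $(W^0,V^0)$, with a possibly singular covariance $P_0$. Given $\Fa_t=\sigma(Y_s,\,s\leq t)$, the law $\eta_t$ of $X_t$ is Gaussian. Its mean $\hX_t$ and covariance $P_t$ start from $\EE(X_0)$ and $P_0$, and satisfy
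\begin{align*}
d\hX_t&=(A\hX_t+a)\,dt+P_tC'R_2^{-1}\big[dY_t-(C\hX_t+c)\,dt\big],\\
\partial_tP_t&=AP_t+P_tA'-P_tSP_t+R_1,\qquad\mbox{with}\quad S:=C'R_2^{-1}C .
\end{align*}

\subsection{The Ensemble Kalman-Bucy filter}

Fix $N\geq2$. To a family $x=(x^i)_{1\leq i\leq N}$ of vectors, with average $\overline{x}$, we attach the $(r_1\times N)$-matrix
$$
x^{\circ}:=(N-1)^{-1/2}\,\big(x^1-\overline{x},\ldots,x^N-\overline{x}\big).
$$
The sample covariance of the family is then $x^\circ(x^\circ)'$.

Let $(W^i,V^i,\xi^i_0)_{1\leq i\leq N}$ be i.i.d.\ copies of $(W^0,V^0,X_0)$, independent of that triple. The EnKF is the particle system
\begin{equation}\label{enkf}
d\xi^i_t=(A\xi^i_t+a)\,dt+R_1^{1/2}dW^i_t+p_t\,C'R_2^{-1}\big[dY_t-(C\xi^i_t+c)\,dt-R_2^{1/2}dV^i_t\big],
\end{equation}
where $p_t:=\xi_t^\circ(\xi_t^\circ)'$. The copies $\zeta^i_t$ of the mean-field process solve the same equations with $P_t$ in place of $p_t$. They use the same noises and start from $\zeta^i_0=\xi^i_0$.

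The errors to be estimated are
$$
\chi^i_t:=\xi^i_t-\zeta^i_t\qquad\mbox{and}\qquad q_t:=p_t-P_t .
$$
With $U_t:=\chi_t^\circ$ and $Z_t:=\zeta_t^\circ$, we also set
$$
g_t:=U_tU_t',\qquad H_t:=\tr(g_t)=|U_t|^2,\qquad \wP_t:=Z_tZ_t',\qquad \delta_t:=\wP_t-P_t .
$$
So $H_t$ is the sample variance of the errors $\chi^i_t$, and $\delta_t$ is the sampling error of the copies. Expanding $p_t=(U_t+Z_t)(U_t+Z_t)'$ gives
\begin{equation}\label{expand}
q_t=g_t+(U_tZ_t'+Z_tU_t')+\delta_t .
\end{equation}

\section{Statement of the main results}\label{sec-main}

Throughout the article we assume the observability condition of~\cite{dt},
$$
(\mathrm{S})\qquad S=\rho\, Id\quad\mbox{for some}\quad\rho>0 .
$$

\subsection{A variance identity}

\begin{theo}\label{th-id}
For any $N\geq 2$ we have $dH_t=b_t\,dt+dM_t$, where
\begin{equation}\label{drift}
b_t=2\langle A,g_t\rangle-\rho\,\langle p_t+P_t,g_t\rangle+\rho\,\langle q_t,\delta_t\rangle
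\end{equation}
and $M$ is a continuous local martingale with $\partial_t\langle M\rangle_t\leq \frac{4\rho}{N-1}\,|q_t|^2H_t$.
\end{theo}

When $\mu(A)<0$ the first two terms of \eqref{drift} are nonpositive. The third carries the factor $\delta_t$, which is of order $1/\sqrt N$ and does not involve the interacting particles.

\subsection{A uniform propagation of chaos theorem}

From now on we also assume that $\mu(A)<0$, and we set
$$
\lambda:=-\mu(A)\qquad\mbox{and}\qquad \kappa:=\tr(P_0)+\tr(R_1)/(2\lambda).
$$
We write $c_n$ for a finite constant that depends only on $(n,\lambda,\rho,\kappa)$ and may change from line to line.

\begin{theo}\label{th-main}
Assume {\rm (S)} and $\mu(A)<0$. For any $n\geq1$ and any $N\geq 256\,n$ we have
\begin{equation}\label{main}
\sup_{t\geq0}\Vert p_t-P_t\Vert_n\leq c_n/\sqrt N\qquad\mbox{and}\qquad
\sup_{t\geq0}\Vert \xi^1_t-\zeta^1_t\Vert_n\leq c_n/\sqrt N .
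\end{equation}
\end{theo}

This is Theorem 3.6 of~\cite{dt}, with ``$N$ sufficiently large'' made explicit. The threshold on $N$ does not depend on the model, and the dimension enters $c_n$ only through the traces in $\kappa$. By comparison, the covariance estimate of~\cite[Theorem 8.1]{dt} is stated for $N>1+2r_1(2n-1)$. That bound is lower than ours in small dimension, but it excludes ensembles with fewer members than coordinates.

We have not optimized the number $256$. Some dependence on $n$ is unavoidable, since the stationary law of $p_t$ has polynomial tails already for $r_1=1$~\cite{bdkr}.

As in~\cite{dt}, the theorem gives the accuracy of the filter.

\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{th-main}, for any $t\geq 0$ and any $1$-Lipschitz function $\varphi:\RR^{r_1}\to\RR$ we have
$$
\big\Vert \overline{\xi}_t-\hX_t\big\Vert_n+\Big\Vert \frac1N\sum_{1\leq i\leq N}\varphi(\xi^i_t)-\eta_t(\varphi)\Big\Vert_n\leq c_n/\sqrt N .
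$$
\end{cor}

\section{Some uniform moment estimates}\label{sec-moments}

\subsection{A Lyapunov lemma}

\begin{lem}\label{lem-lyap}
Let $G\geq0$ satisfy $G_0=0$ and $dG_t=\beta_t\,dt+dL_t$, where $L$ is a continuous local martingale with $\partial_t\langle L\rangle_t\leq 2v_tG_t$. Suppose that for some integer $k\geq1$ and some process $f\geq0$,
$$
\beta_t+(k-1)v_t\leq-\lambda G_t+f_t .
$$
Then $\sup_t\Vert G_t\Vert_k\leq\lambda^{-1}\sup_t\Vert f_t\Vert_k$.
\end{lem}

\begin{proof}
By It\^o's formula and Young's inequality, the drift of $G_t^k$ is at most
$$
kG_t^{k-1}(f_t-\lambda G_t)\leq \lambda\big[(f_t/\lambda)^k-G_t^k\big].
$$
Hence $e^{\lambda t}G_t^k$ is bounded by $\int_0^t\lambda e^{\lambda s}(f_s/\lambda)^kds$ plus a local martingale null at the origin. Localize, take expectations and apply Fatou's lemma.
\end{proof}

\subsection{The independent copies}

By (S), the processes $B^i:=\rho^{-1/2}C'R_2^{-1/2}V^i$, $0\leq i\leq N$, are independent standard Brownian motions in $\RR^{r_1}$. The last term of \eqref{enkf} becomes
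\begin{equation}\label{innov}
p_t\,\big[\rho\,(X_t-\xi^i_t)\,dt+\sqrt\rho\;d(B^0_t-B^i_t)\big],
\end{equation}
and likewise for $\zeta^i_t$ with $P_t$.

\begin{lem}\label{lem-gauss}
For any $n\geq1$, $N\geq2$ and $t\geq0$ we have
$$
\Vert X_t-\zeta^1_t\Vert_n+\Vert\wP_t\Vert_n\leq c_n\qquad\mbox{and}\qquad\Vert\delta_t\Vert_n\leq c_n/\sqrt N .
$$
\end{lem}

\begin{proof}
We may take $n\geq 2$. The Riccati equation and \eqref{psd} give $\partial_t\tr(P_t)\leq-2\lambda\tr(P_t)+\tr(R_1)$, so that $\tr(P_t)\leq\kappa$.

The differences $u^0:=X-\hX$ and $u^i:=\zeta^i-\hX$, $1\leq i\leq N$, solve
$$
du^i_t=(A-\rho P_t)\,u^i_t\,dt+R_1^{1/2}dW^i_t-\sqrt\rho\,P_t\,dB^i_t .
$$
They are therefore i.i.d.\ centred Gaussian processes. Their covariance at time $t$ is $P_t$, because $P_t$ solves the linear covariance equation
$$
\partial_t\Gamma_t=(A-\rho P_t)\Gamma_t+\Gamma_t(A-\rho P_t)'+R_1+\rho P_t^2,\qquad\Gamma_0=P_0 .
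$$
In an eigenbasis of $P_t$, $|u^i_t|^2$ is a combination of squared standard normal variables with nonnegative weights of sum $\tr(P_t)$. Thus $\Vert u^i_t\Vert_{2n}\leq c_n$, which bounds $X_t-\zeta^1_t=u^0_t-u^1_t$.

Finally, $w_t:=N^{-1/2}\sum_{1\leq i\leq N}u^i_t$ has the same law as $u^1_t$, and
$$
(N-1)\,\delta_t=\sum_{1\leq i\leq N}\big(u^i_t(u^i_t)'-P_t\big)-\big(w_tw_t'-P_t\big).
$$
The bound on $\delta_t$ follows from \eqref{mz}, and $|\wP_t|\leq\kappa+|\delta_t|$.
\end{proof}

\section{Quantitative properties}\label{sec-proof}

We drop the time index in this section.

\subsection{Proof of Theorem~\ref{th-id}}

Subtracting the equations of $\xi^i$ and $\zeta^i$, and using \eqref{innov}, we get the coupling equation
\begin{equation}\label{coupling}
d\chi^i=\big[(A-\rho p)\chi^i+\rho\,q\,(X-\zeta^i)\big]dt+\sqrt\rho\;q\,d(B^0-B^i),\qquad\chi^i_0=0 .
\end{equation}
Centring removes $X$ and $B^0$, which are common to all particles:
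$$
dU=\big[(A-\rho p)U-\rho\,qZ\big]dt-\sqrt\rho\;q\,dB^\circ .
$$
Each of the $N$ columns of $B^\circ$ is a Brownian motion with covariance $Id/N$. By It\^o's formula, the drift of $H=|U|^2$ is
$$
b=2\langle A,g\rangle-2\rho\,\langle p,g\rangle-2\rho\,\langle U,qZ\rangle+\rho\,|q|^2 .
$$
Since $q$ is symmetric, \eqref{expand} gives
$$
2\langle U,qZ\rangle=\langle q,UZ'+ZU'\rangle=|q|^2-\langle q,g\rangle-\langle q,\delta\rangle .
$$
The two terms in $|q|^2$ cancel. As $2p-q=p+P$, we obtain \eqref{drift}.

The columns $U^i$ of $U$ sum to zero, so the martingale part is
$$
dM=-2\sqrt{\tfrac{\rho}{N-1}}\sum_{1\leq i\leq N}\langle qU^i,dB^i\rangle,\qquad\mbox{whence}\qquad
\partial_t\langle M\rangle=\tfrac{4\rho}{N-1}\,|qU|^2\leq\tfrac{4\rho}{N-1}\,|q|^2H .
$$
This proves the theorem.\qed

\subsection{Particle covariance matrices}

\begin{prop}\label{prop-cov}
For any integer $k\geq1$ and any $N\geq64\,k$ we have
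$$
\sup_{t\geq 0}\Vert H_t\Vert_k\leq c_k/N\qquad\mbox{and}\qquad\sup_{t\geq 0}\Vert q_t\Vert_k\leq c_k/\sqrt N .
$$
\end{prop}

\begin{proof}
We use two algebraic facts. First, $2(p+\wP)-g=(U+2Z)(U+2Z)'$ is positive semi-definite. Since $P=\wP-\delta$, this gives
\begin{equation}\label{alg1}
\langle p+P,g\rangle\geq\tfrac12|g|^2-|g|\,|\delta| .
\end{equation}
Second, $|UZ'|^2=\langle U'U,Z'Z\rangle\leq|U'U|\,|Z'Z|=|g|\,|\wP|$. By \eqref{expand}, this gives
\begin{equation}\label{alg2}
|q|\leq|g|+2\big(|g|\,|\wP|\big)^{1/2}+|\delta| .
\end{equation}
Insert both in \eqref{drift}, recall that $|g|\leq H$, and apply Young's inequality twice:
\begin{align}
b&\leq-2\lambda H-\tfrac\rho2|g|^2+2\rho\,|g|\,|\delta|+2\rho\,\big(H|\wP|\big)^{1/2}|\delta|+\rho\,|\delta|^2\nonumber\\
&\leq-\lambda H-\tfrac\rho4|g|^2+F,\qquad\mbox{with}\quad F:=\big(5\rho+\rho^2|\wP|/\lambda\big)\,|\delta|^2 .\label{dissip}
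\end{align}

The negative term in $|g|^2$ absorbs the martingale. Indeed, $\partial_t\langle M\rangle\leq 2vH$ with $v:=2\rho|q|^2/(N-1)$, and \eqref{alg2} implies $|q|\leq2|g|+|\wP|+|\delta|$. For $N\geq64\,k$ we thus have
$$
(k-1)\,v\leq\frac{2\rho k}{N}\,|q|^2\leq\frac\rho4\,|g|^2+\frac{4\rho k}{N}\,\big(|\wP|+|\delta|\big)^2 .
$$
So Lemma~\ref{lem-lyap} applies to $H$ with $f=F+4\rho k\,(|\wP|+|\delta|)^2/N$. This process depends only on the independent copies. Lemma~\ref{lem-gauss} and the Cauchy-Schwarz inequality give $\Vert f\Vert_k\leq c_k/N$, and hence $\Vert H\Vert_k\leq c_k/N$. Using \eqref{alg2} once more,
$$
\Vert q\Vert_k\leq\Vert H\Vert_k+2\big(\Vert H\Vert_k\Vert\wP\Vert_k\big)^{1/2}+\Vert\delta\Vert_k\leq c_k/\sqrt N .
$$
This proves the proposition.
\end{proof}

\subsection{Uniform propagation of chaos}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $k:=\lceil n/2\rceil\leq n$. Then $N\geq64\,(4k)$, and Proposition~\ref{prop-cov} gives $\Vert q\Vert_{4k}\leq c_n/\sqrt N$. As $n\leq 4k$, the first estimate in \eqref{main} follows.

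Set $G:=|\chi^1|^2$. By \eqref{coupling} and the positivity of $p$, the drift $\beta$ of $G$ satisfies
\begin{equation}\label{single}
\beta\leq-2\lambda G+2\rho\,\sqrt{G}\;|q|\,|X-\zeta^1|+2\rho\,|q|^2\leq-\lambda G+\big(2\rho+\rho^2|X-\zeta^1|^2/\lambda\big)\,|q|^2 .
\end{equation}
The angle bracket of its martingale part grows at rate $8\rho\,|q\chi^1|^2\leq8\rho\,|q|^2G$. So Lemma~\ref{lem-lyap} applies with
$$
v=4\rho\,|q|^2\qquad\mbox{and}\qquad f=\big(4\rho k+\rho^2|X-\zeta^1|^2/\lambda\big)\,|q|^2 .
$$
By Lemma~\ref{lem-gauss} and the Cauchy-Schwarz inequality, $\Vert f\Vert_k\leq c_n\Vert q\Vert_{4k}^2\leq c_n/N$. We conclude that $\Vert\chi^1\Vert_n^2\leq\Vert G\Vert_k\leq c_n/N$, uniformly in time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By exchangeability and \eqref{main}, replacing each $\xi^i$ by $\zeta^i$ costs at most $c_n/\sqrt N$. Given $\Fa_t$, the variables $\zeta^i=\hX+u^i$ are i.i.d.\ with law $\eta_t$, and $|\varphi(\zeta^i)-\eta_t(\varphi)|\leq|u^i|+\sqrt\kappa$. It remains to apply \eqref{mz} conditionally on $\Fa_t$, with exponent $\max(n,2)$.
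\end{proof}

\section{Conclusion}\label{sec-concl}

The time-uniform estimates of~\cite{dt} follow from the coupling equation \eqref{coupling} alone. The sample covariance never has to be studied as a diffusion, and the boundedness of its moments comes out as a consequence of the theorem.

The argument has two limits. Condition (S) makes $q_tS$ symmetric, so that only the symmetric part of $U_tZ_t'$ enters the drift; for a general $S$ the antisymmetric part survives. The stability of $A$ supplies the rate $\lambda$ in both uses of Lemma~\ref{lem-lyap}. We therefore do not recover the results of~\cite{bd} on unstable signals, nor do we settle the conjecture of~\cite{dt} that (S) can be dropped. It would be interesting to know whether a weighted version of $H_t$ can reach these cases.

\section*{Appendix}

\subsection*{Non explosion of the particle system}

The pair $(X,\xi)$ solves an equation with polynomial coefficients, so it is uniquely defined up to an explosion time $T$. Theorem~\ref{th-id} and the inequalities \eqref{alg2}, \eqref{dissip} and \eqref{single} are pathwise statements. They hold on $[0,T)$ for every $N\geq2$. In particular
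$$
0\leq H_t\leq\int_0^tF_s\,ds+M_t\qquad\mbox{for } t<T,
$$
where $F$ is continuous on the whole of $[0,\infty)$.

On the event $\{T<\infty\}$, the local martingale $M$ is thus bounded below on $[0,T)$. Being a time-changed Brownian motion, it is then almost surely bounded there. So $H$ is bounded on $[0,T)$, and so is $q$ by \eqref{alg2}. The same reasoning, applied to $|\chi^i|^2$ through \eqref{single}, bounds each $\xi^i=\zeta^i+\chi^i$ on $[0,T)$. This contradicts the definition of $T$, so $T=\infty$ almost surely.

\end{document}
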